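# Improved and sharp bounds for exchange properties of finite set systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Pach and Pálvölgyi proved that an atomic family on $n$ points with the exchange property has at least $2^{(1.42+o(1))\sqrt n}$ members. We raise the constant to $1.93$ in general, to $2.19$ for downward closed families, and to $2.31$ for the families of Adiprasito, Avvakumov and Karasev. We also construct downward closed exchange families with at most $2^{3.11\sqrt n}$ members, which gives smaller triangulations of real projective space. For the size-ordered exchange property we close the gap between the known bounds: the minimum size is $2^{\Theta(n\log\log n/\log n)}$. The previous lower bound was $2^{\Omega(\sqrt n\log n)}$.

## 1. Introduction

We write $A+x=A\cup\{x\}$, $A-x=A\setminus\{x\}$ and $\log=\log_2$. All families $\mathcal F\subseteq2^{[n]}$ in this paper are *atomic*: they contain $\emptyset$ and all singletons. The *rank* of $\mathcal F$ is the size of its largest member. Consider the following conditions, each required for all disjoint nonempty $A,B\in\mathcal F$.

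* **(E)** Either $A+b\in\mathcal F$ for some $b\in B$, or $B+a\in\mathcal F$ for some $a\in A$.
* **(S)** There are $a\in A$ and $b\in B$ such that either $A+b,\ B-b+a\in\mathcal F$, or $B+a,\ A-a+b\in\mathcal F$.
* **(O)** If $|A|<|B|$, then $A+b\in\mathcal F$ for some $b\in B$.

By atomicity, (E) and (O) also hold when exactly one of $A,B$ is empty. Define the following minima of $|\mathcal F|$:

* $g(n)$, over families with (E);
* $g^\downarrow(n)$, over downward closed families with (E);
* $f(n)$, over downward closed families with (S);
* $h(n)$, over families with (E) and (O).

Clearly $g(n)\le g^\downarrow(n)\le f(n)$. Let $\Delta(\mathbb{RP}^d)$ be the least number of vertices in a triangulation of $\mathbb{RP}^d$.

### Previous results

Adiprasito, Avvakumov and Karasev [1] introduced (S) and used it to prove $\Delta(\mathbb{RP}^{n-1})\le f(n)\le2^{O(\sqrt n\log n)}$. Frankl, Pach and Pálvölgyi [4] improved this to $f(n)\le2^{(1+o(1))\sqrt{2n\log n}}$. Their main theorem [4, Theorem 1] gives
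$$f(n)\ge g(n)\ge2^{(1.42+o(1))\sqrt n}.$$
For the ordered condition they proved [4, Theorems 2 and 3]
$$2^{\Omega(\sqrt n\log n)}\le h(n)\le2^{(2+o(1))n\log\log n/\log n}.\tag{1}$$
The family giving this upper bound is downward closed and has rank at most $(2+o(1))n/\log n$. Their lower bound on the rank is about $\sqrt{2n}$.

Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [5] proved
$$\tfrac12e^{\sqrt d/2}\le\Delta(\mathbb{RP}^d)\le2^{10\sqrt{d+1}}.$$
Their upper bound comes from families of size $2^{O(\sqrt n)}$ with (E), built from cographs. Consequently, only the constant in the exponent of the lower bound for $g(n)$ can still be improved.

### New results

Put
$$K(c)=\frac2{\ln2}\left(\int_0^1\frac{\ln(1+cx)}x\,dx\right)^{1/2}=\frac2{\ln2}\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}c^j}{j^2}\Bigr)^{1/2}\qquad(0<c\le1).$$

**Theorem 1.** We have
$$g(n)\ge2^{(K(1/2)-o(1))\sqrt n},\qquad g^\downarrow(n)\ge2^{(K(2/3)-o(1))\sqrt n},\qquad f(n)\ge2^{(K(3/4)-o(1))\sqrt n}.$$
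Here $K(1/2)>1.93$, $K(2/3)>2.19$ and $K(3/4)>2.31$.

**Theorem 2.** Every family with (E) and (O) has rank $\Omega(n/\log n)$ and has $2^{\Omega(n\log\log n/\log n)}$ members. Hence the construction behind (1) is optimal up to constants: the minimum rank is $\Theta(n/\log n)$, and
$$h(n)=2^{\Theta(n\log\log n/\log n)}.$$
Both statements hold whether or not downward closure is required.

**Theorem 3.** Let $\alpha=\ln(3+2\sqrt2)$ and $\beta=\ln(2+\sqrt3)$. For $n\ge2$,
$$\Delta(\mathbb{RP}^{n-1})<g^\downarrow(n)\le\exp\bigl(\sqrt{2\alpha\beta n}+O(n^{1/3})\bigr).$$
The right side is less than $2^{3.11\sqrt n}$ for large $n$.

In particular, $2^{2.19\sqrt n}\le g^\downarrow(n)\le2^{3.11\sqrt n}$ for large $n$. We do not determine the order of $\log f(n)$, which remains between $\sqrt n$ and $\sqrt{n\log n}$.

The three proofs are independent of one another.

## 2. Proof of Theorem 1

The rank bound in [4] is proved by repeatedly deleting a member of $\mathcal F$ from the ground set. We apply this idea to a generating function.

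Set $c=1/2$, $2/3$ or $3/4$ according as $\mathcal F$ belongs to the class defining $g$, $g^\downarrow$ or $f$. For $U\subseteq[n]$ and $0\le\lambda\le1$, let
$$P_U(\lambda)=\sum_{A\in\mathcal F,\ A\subseteq U}\lambda^{|A|}.$$
Atomicity gives $P_U(\lambda)\ge1+\lambda|U|$.

**Lemma 4.** For all $U$ and $\lambda$,
$$(1+c\lambda)\sum_{A\in\mathcal F,\ A\subseteq U}\lambda^{|A|}P_{U\setminus A}(\lambda)\le P_U(\lambda)^2+2P_U(\lambda).$$

*Proof.* Let $N_j$ be the sum of $\lambda^{|A|+|B|}$ over ordered pairs of members $A,B\subseteq U$ with $|A\cap B|=j$. The sum in the statement equals $N_0$. Since $N_0+N_1\le P_U(\lambda)^2$ and $1+2\lambda|U|\le2P_U(\lambda)$, it suffices to prove
$$N_1\ge c\lambda\,(N_0-1-2\lambda|U|).\tag{2}$$

*Case $c=1/2$.* By (E), each disjoint pair $(A,B)\ne(\emptyset,\emptyset)$ gives a pair of members $(A+b,B)$ or $(A,B+a)$ with exactly one common element. Each such pair arises at most twice. Hence $N_1\ge\frac\lambda2(N_0-1)$.

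In the other two cases $\mathcal F$ is downward closed. For $T\subseteq U$, let $\Gamma_T$ be the graph whose vertices are the ordered partitions $(A,B)$ of $T$ into two members of $\mathcal F$. Two partitions are adjacent if they differ by moving one element. The edge between $(A+x,B)$ and $(A,B+x)$ corresponds to the pair $(A+x,B+x)$. Thus
$$N_0=\sum_T\lambda^{|T|}|V(\Gamma_T)|,\qquad N_1=\lambda\sum_T\lambda^{|T|}|E(\Gamma_T)|.$$
The sets with $|T|\le1$ contribute $1+2\lambda|U|$ to $N_0$. A connected graph on $v$ vertices has at least $v-1$ edges. So it is enough to show that, for $|T|\ge2$, every component of $\Gamma_T$ has at least $3$ vertices under (E), and at least $4$ under (S).

*Case $c=2/3$.* By (E), every component contains an edge, say between $(A+x,B)$ and $(A,B+x)$. Since $A\cup B\ne\emptyset$, we can apply (E) to $A,B$. By symmetry assume $A+y\in\mathcal F$ for some $y\in B$. Then $(A+y,B-y+x)$ is a third vertex of the component.

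*Case $c=3/4$.* If $T\in\mathcal F$, then $\Gamma_T$ is a cube with at least $4$ vertices. Otherwise both parts of every vertex $(A,B)$ are nonempty. By (S), up to symmetry there is a path
$$(A,B),\quad(A+b,B-b),\quad(A+b-a,B-b+a).$$
Its ends are distinct and nonadjacent. So no vertex is adjacent to all other vertices of its component. This is impossible in a connected graph with at most $3$ vertices. ∎

Define
$$\Phi(\lambda)=2\Bigl(\int_0^\lambda\frac{\ln(1+cx)}x\,dx\Bigr)^{1/2}.$$
For $\lambda>0$ we have $\Phi'(\lambda)>0$ and
$$\tfrac12\lambda\Phi(\lambda)\Phi'(\lambda)=\ln(1+c\lambda).\tag{3}$$
Fix $\varepsilon>0$ and put $\varphi=\Phi-\varepsilon$. Let
$$\kappa(\mathcal F)=\min_{U\subseteq[n],\ 0\le\lambda\le1}P_U(\lambda)\,e^{-\varphi(\lambda)\sqrt{|U|}}.$$
We claim that $\kappa(\mathcal F)$ is bounded below by a positive constant depending only on $\varepsilon$ and $c$. Taking $U=[n]$ and $\lambda=1$ then proves Theorem 1.

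Suppose instead that $\kappa(\mathcal F)\to0$ along a sequence of families. For each family take a minimizing pair $(U,\lambda)$, and write $m=|U|$ and $P=P_U(\lambda)$.

Since $P\ge1$, we have $\varphi(\lambda)\sqrt m\to\infty$. Hence $m\to\infty$, and eventually $\Phi(\lambda)>\varepsilon$. Passing to a subsequence, we may assume $\lambda\to\lambda_*\in(0,1]$. Then $P\ge\lambda m\to\infty$. Put
$$\delta=\bigl(\varphi(\lambda)\sqrt m\bigr)^{-1/2},\qquad\eta=\frac{\varphi(\lambda)}{2\sqrt{(1-\delta)m}}.$$
We have $\delta\to0$, $\eta\to0$ and $\eta\delta m\to\infty$.

For $A\subseteq U$ with $|A|\le\delta m$, minimality of $(U,\lambda)$ gives
$$\frac{P_{U\setminus A}(\lambda)}P\ge\exp\Bigl(-\varphi(\lambda)\bigl(\sqrt m-\sqrt{m-|A|}\bigr)\Bigr)\ge e^{-\eta|A|}.$$
The members with $|A|>\delta m$ contribute at most $e^{-\eta\delta m}P$ to $P_U(\lambda e^{-\eta})$. Dividing the inequality of Lemma 4 by $P^2$, we therefore obtain
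$$1+\frac2P\ge(1+c\lambda)\Bigl(\frac{P_U(\lambda e^{-\eta})}P-e^{-\eta\delta m}\Bigr).\tag{4}$$
Minimality and the mean value theorem also give
$$\frac{P_U(\lambda e^{-\eta})}P\ge\exp\Bigl(-\sqrt m\bigl(\varphi(\lambda)-\varphi(\lambda e^{-\eta})\bigr)\Bigr)\longrightarrow\exp\Bigl(-\tfrac12\lambda_*\varphi(\lambda_*)\Phi'(\lambda_*)\Bigr).$$
Taking limits in (4) and using (3), we get
$$1\ge\exp\bigl(\tfrac12\varepsilon\lambda_*\Phi'(\lambda_*)\bigr)>1.$$
This contradiction proves Theorem 1. ∎

## 3. Proof of Theorem 2

In this section $\mathcal F$ satisfies (E) and (O). It need not be downward closed. Put
$$r(X)=\max\{|A|:A\in\mathcal F,\ A\subseteq X\},\qquad\operatorname{Ext}(A)=\{x\in[n]\setminus A:A+x\in\mathcal F\},$$
$$L=1+\ln n,\qquad p=\frac1{200},\qquad t=3200L.$$
We will repeatedly use $\sum_{i=1}^n1/i\le L$. Our goal is the following statement.

**Proposition 5.** Every $X\subseteq[n]$ satisfies $|X|<6t\,(r(X)+1)$.

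*Proposition 5 implies Theorem 2.* The case $X=[n]$ gives the rank bound.

Let $A\in\mathcal F$. By (O), the set $X=[n]\setminus(A\cup\operatorname{Ext}(A))$ has $r(X)\le|A|$. Hence
$$|\operatorname{Ext}(A)|\ge n-7t(|A|+1).$$
Let $m=\lfloor n/(14t)\rfloor$. Every member of size less than $m$ has at least $n/2$ extensions. Building members one element at a time, we find at least
$$\frac{(n/2)^m}{m!}\ge(7t)^m=2^{\Omega(n\log\log n/\log n)}$$
members of size $m$. ∎

To prove Proposition 5, we define a version $\gamma$ of the rank that allows for a random deletion followed by an arbitrary deletion. If the proposition fails, we can pass to a subset $U$ on which $\gamma$ is very stable under deletions. A sampling argument then produces two disjoint members of size at least $\gamma(U)$ in many subsets of $U$, and (E) contradicts the definition of $\gamma(U)$.

### 3.1. Strong sets and a greedy process

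Call a set $X$ *$(k,a)$-strong* if
$$r(X\setminus Z)\ge k-|Z|/a\qquad\text{for every }Z\subseteq[n].$$
Supersets of $(k,a)$-strong sets are $(k,a)$-strong.

**Lemma 6.** If $X$ is $(k,a)$-strong and $A\in\mathcal F$ is disjoint from $X$, then $|\operatorname{Ext}(A)\cap X|\ge a(k-|A|)$.

*Proof.* Let $Z=\operatorname{Ext}(A)\cap X$. By (O), we have $|A|\ge r(X\setminus Z)\ge k-|Z|/a$. ∎

A *$p$-random set* contains each element of $[n]$ independently with probability $p$. Let $\gamma(X)$ be the largest integer $k$ such that, for a $p$-random set $Y$,
$$\Pr\bigl[X\setminus Y\text{ is }(k,t)\text{-strong}\bigr]\ge\tfrac12.$$
Then $0\le\gamma(X)\le r(X)$.

For $W\subseteq[n]$ and $1\le k\le n$, define a random process $\mathsf G(W,k)$ as follows. Start with $A_0=\emptyset$. Given $A_i$, stop if $i=k$ or if
$$|\operatorname{Ext}(A_i)\cap W|<t(k-i)/4.$$
Otherwise obtain $A_{i+1}$ by adding a uniformly random element of $\operatorname{Ext}(A_i)\cap W$. Each $A_i$ is an $i$-element member of $\mathcal F$ contained in $W$.

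**Lemma 7.** The process $\mathsf G(W,k)$ can be coupled with a $p$-random set $Y$ so that its final set is contained in $Y$ with probability at least $3/4$.

*Proof.* Give the elements of $[n]$ independent Poisson clocks of rate $1$. At each step, add the next element of $\operatorname{Ext}(A_i)\cap W$ whose clock rings. By memorylessness this realizes $\mathsf G(W,k)$. The expected total duration is at most
$$\sum_{i<k}\frac4{t(k-i)}\le\frac{4L}t=\frac p4.$$
Let $Y$ be the set of elements whose clocks ring by time $-\ln(1-p)\ge p$. This set is $p$-random. By Markov's inequality, the process has ended by that time with probability at least $3/4$. ∎

### 3.2. The sampling lemma

The next lemma is the main step. Its proof compares a process that avoids a set $Z$ with one that ignores $Z$. This comparison is in the spirit of Karger's contraction and sampling arguments for cuts and matroids (see [6]).

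**Lemma 8.** Let $U\subseteq[n]$ and $1\le k\le n$ satisfy
$$\gamma(U\setminus Z)\ge k-\frac{|Z|}{6t}\qquad\text{for every }Z\subseteq[n].\tag{5}$$
Let $R$ be the union of two independent $p$-random sets. Then $U\setminus R$ is $(k,3t)$-strong with probability at least $3/4$.

*Proof.* A *chain* is a sequence $\mathbf A=(A_0\subset A_1\subset\dots\subset A_j)$ of members of $\mathcal F$ contained in $U$, with $|A_i|=i$ and $0\le j<k$. For a given chain write
$$E_i=\operatorname{Ext}(A_i)\cap U,\qquad d=k-j\ge1.$$

For a fixed set $R$, let $w(\mathbf A,R)$ be the probability that $\mathsf G(U\setminus R,k)$ begins with $\mathbf A$. Explicitly,
$$w(\mathbf A,R)=\prod_{i<j}\frac1{|E_i\setminus R|}$$
if $A_j\cap R=\emptyset$ and $|E_i\setminus R|\ge t(k-i)/4$ for all $i<j$. Otherwise $w(\mathbf A,R)=0$. For fixed $R$ and $j$, these weights sum to at most $1$.

Call the pair $(\mathbf A,R)$ *exceptional* if
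$$|E_j\cap R|\ge M(\mathbf A):=\max\{td/4,\ |E_j|/14\}.$$
Define
$$\Sigma(R)=\sum_{\mathbf A:\ (\mathbf A,R)\text{ exceptional}}e^{12dL}\,w(\mathbf A,R).$$
We show that $\mathbb E\,\Sigma(R)\le1/16$, and that $\Sigma(R)\ge1/4$ whenever $U\setminus R$ is not $(k,3t)$-strong. The lemma then follows from Markov's inequality.

*Step 1: the expectation is small.* Fix a chain $\mathbf A$. Let $\pi(R)$ be the probability of the outcome $R$, and put
$$\omega(R)=\pi(R)\,w(\mathbf A,R),\qquad\omega_*=\sum_R\omega(R).$$
Let $x\in R$. Elements lie in the random set independently with probability less than $1/100$, so $\pi(R)\le\pi(R-x)/99$. If $w(\mathbf A,R)>0$, then $w(\mathbf A,R-x)>0$ and
$$\frac{w(\mathbf A,R)}{w(\mathbf A,R-x)}\le\prod_{i<j}\Bigl(1+\frac4{t(k-i)}\Bigr)\le e^{4L/t}=e^{1/800}.$$
Hence $\omega(R)\le\omega(R-x)/90$. Iterating, we get
$$\sum_{R\supseteq T}\omega(R)\le90^{-|T|}\,\omega_*\qquad\text{for every set }T.$$
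It follows that
$$\sum_R\omega(R)\,3^{|E_j\cap R|}=\sum_{T\subseteq E_j}2^{|T|}\sum_{R\supseteq T}\omega(R)\le e^{|E_j|/45}\,\omega_*.$$
Write $M=M(\mathbf A)$. The total $\omega$-weight of the sets $R$ for which $(\mathbf A,R)$ is exceptional is therefore at most
$$3^{-M}e^{14M/45}\,\omega_*\le e^{-M/2}\,\omega_*\le e^{-400dL}\,\omega_*.$$
For each fixed $j$, the numbers $\omega_*$ of the different chains sum to at most $1$. Thus
$$\mathbb E\,\Sigma(R)\le\sum_{d\ge1}e^{-388dL}<\frac1{16}.$$

*Step 2: failure makes $\Sigma(R)$ large.* Fix $R$ such that $U\setminus R$ is not $(k,3t)$-strong. Fix $Z$ such that $W=U\setminus(R\cup Z)$ satisfies $r(W)<k-|Z|/(3t)$.

Run $\mathsf G(W,k)$ and let $\mathbf A=(A_0,\dots,A_j)$ be its full trajectory. Since $j\le r(W)<k$, this is a chain. The choice of $Z$ and the stopping rule give
$$|Z|<3td,\qquad|E_j\cap W|<td/4.\tag{6}$$

Couple the process with a new $p$-random set $Y$ as in Lemma 7. With probability at least $3/4+1/2-1=1/4$, both of the following hold: $A_j\subseteq Y$, and $(U\setminus Z)\setminus Y$ is $(\gamma(U\setminus Z),t)$-strong. In that event Lemma 6, (5) and (6) give
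$$|E_j\setminus Z|\ge t\Bigl(d-\frac{|Z|}{6t}\Bigr)\ge\frac{td}2.$$
Using (6) again, we get
$$|E_j\cap R|\ge\frac{td}4,\qquad|E_j\setminus R|\le|E_j\cap W|+|Z|\le\frac{13td}4\le13\,|E_j\cap R|.$$
So $(\mathbf A,R)$ is exceptional with probability at least $1/4$.

Every possible trajectory satisfies $|E_i\cap W|\ge t(k-i)/4$ for $i<j$, and so has $w(\mathbf A,R)>0$. Also $|E_i\setminus R|\le|E_i\cap W|+|Z|$. The probability of the trajectory is therefore
$$\prod_{i<j}\frac1{|E_i\cap W|}\le w(\mathbf A,R)\prod_{i<j}\Bigl(1+\frac{4|Z|}{t(k-i)}\Bigr)\le e^{12dL}\,w(\mathbf A,R).$$
Summing over the exceptional trajectories gives $\Sigma(R)\ge1/4$. ∎

### 3.3. Proof of Proposition 5

Suppose the proposition fails. Choose $U\subseteq[n]$ maximizing $|U|-6t\gamma(U)$, and put $k=\gamma(U)$. Since $\gamma\le r$, the maximum is at least $6t$, so $|U|\ge6t$. Maximality gives (5).

By atomicity, every set of size at least $t$ is $(1,t)$-strong. By Markov's inequality, deleting a $p$-random set from $U$ leaves at least $t$ elements with probability at least $1/2$. Hence $k\ge1$, and Lemma 8 applies.

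Let $Y,Y'$ be independent $p$-random sets. Call an outcome of $Y$ *good* if
$$\Pr_{Y'}\bigl[U\setminus(Y\cup Y')\text{ is }(k,3t)\text{-strong}\bigr]\ge\tfrac12.$$
By Lemma 8 and Markov's inequality, $Y$ is good with probability at least $1/2$. We show that $X=U\setminus Y$ is $(k+1,t)$-strong for every good $Y$. This gives $\gamma(U)\ge k+1$, a contradiction.

Fix a good $Y$ and a set $Z$. The set $X$ contains a $(k,3t)$-strong set, so it is itself $(k,3t)$-strong. If $|Z|\ge3t/2$, then
$$r(X\setminus Z)\ge k-\frac{|Z|}{3t}\ge k+1-\frac{|Z|}t,$$
as required.

Now let $|Z|<3t/2$ and put $W=X\setminus Z$. Couple $\mathsf G(W,k)$ with $Y'$ as in Lemma 7, and let $A$ be its final set. With probability at least $1/4$, we have $A\subseteq Y'$ and $X\setminus Y'$ is $(k,3t)$-strong. Fix such an outcome.

If $|A|<k$, then Lemma 6 gives
$$|\operatorname{Ext}(A)\cap W|\ge3t(k-|A|)-|Z|\ge t(k-|A|),$$
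so the process would not have stopped. Hence $|A|=k$.

Also $r(W\setminus Y')\ge k-|Z|/(3t)>k-1$. So there is a member $B\subseteq W\setminus Y'$ with $|B|\ge k$. The members $A$ and $B$ are nonempty, disjoint and contained in $W$. By (E), we get $r(W)\ge k+1$.

Thus $X$ is $(k+1,t)$-strong. This proves Proposition 5 and Theorem 2. ∎

## 4. Proof of Theorem 3

The use of cographs for (E), and the passage from (E) to triangulations, are due to [5]. We combine an exact count for balanced cographs with the triangular arrangement from the minimum-rank example in [4]. Balanced cographs are the graph counterpart of the Hanner polytopes of Figiel, Lindenstrauss and Milman [3]. We give full proofs.

### 4.1. The family

A *cograph* is a graph built from single vertices by disjoint unions and joins. Nonempty induced subgraphs of cographs are cographs.

In a cograph, every maximal clique meets every maximal independent set [2]. Indeed, in a disjoint union, a maximal clique lies in one part, and a maximal independent set restricts to a maximal independent set of that part. Induction then applies. Joins are handled by taking complements.

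Let $G_1,\dots,G_m$ be cographs on disjoint vertex sets $V_1,\dots,V_m$. Say that a set has *type $i$* if it equals $C\cup I$, where $C$ is a clique of $G_i$ and $I$ is independent in the disjoint union of $G_i,\dots,G_m$. Both $C$ and $I$ may be empty. Let $\mathcal F$ consist of all sets that have some type. This family is atomic and downward closed.

**Lemma 9.** The family $\mathcal F$ satisfies (E).

*Proof.* Let $A=C\cup I$ and $B=C'\cup I'$ be disjoint nonempty members, represented with their largest possible types $i$ and $j$. Assume $i\le j$. The set $B$ meets $V_j$, since otherwise it would have type $j+1$.

Work in the subgraph of $G_j$ induced by $(A\cup B)\cap V_j$. Extend $C'$ to a maximal clique, and extend $I\cap V_j$ to a maximal independent set. These share a vertex $x$. Then $A+x\in\mathcal F$ and $B+x\in\mathcal F$. Since $x\in A\cup B$, this proves (E). ∎

Let $H_0$ be a single vertex. Let $H_{\ell+1}$ be the join of two copies of $H_\ell\sqcup H_\ell$. Let $u_\ell$ and $v_\ell$ count the cliques and the independent sets of $H_\ell$, including the empty set. Then $u_0=v_0=2$ and
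$$u_{\ell+1}=(2u_\ell-1)^2,\qquad v_{\ell+1}=2v_\ell^2-1.$$
Since $\cosh\alpha=3$ and $\cosh\beta=2$, induction gives
$$2u_\ell-1=\cosh(2^\ell\alpha),\qquad v_\ell=\cosh(2^\ell\beta).$$
With $s=2^\ell$, the graph $H_\ell$ thus has $s^2$ vertices, at most $e^{\alpha s}$ cliques, and at most $e^{\beta s}$ independent sets.

Choose $\ell$ so that $n^{1/3}\le s<2n^{1/3}$, and put
$$m=\Bigl\lceil\frac{\sqrt{2\alpha n/\beta}}s\Bigr\rceil=O(n^{1/6}).$$
Let $G_i$ be the join of $\lceil i\beta/\alpha\rceil$ copies of $H_\ell$. The total number of vertices is at least $s^2m^2\beta/(2\alpha)\ge n$.

The graph $G_i$ has at most $e^{\beta si+\alpha s}$ cliques. Since $\beta<\alpha$, it has at most $me^{\beta s}$ independent sets. Therefore
$$|\mathcal F|\le\sum_{i=1}^me^{\beta si+\alpha s}\bigl(me^{\beta s}\bigr)^{m-i+1}\le m^{m+1}e^{\beta s(m+1)+\alpha s}=\exp\bigl(\sqrt{2\alpha\beta n}+O(n^{1/3})\bigr).$$
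Keeping only the members contained in a fixed $n$-element set proves the upper bound on $g^\downarrow(n)$. Numerically, $\sqrt{2\alpha\beta}/\ln2=3.108\ldots$

### 4.2. The triangulation

**Lemma 10** (cf. [1, 5]). Let $n\ge2$, and let $\mathcal F\subseteq2^{[n]}$ be downward closed and satisfy (E). Then $\Delta(\mathbb{RP}^{n-1})\le|\mathcal F|-1$.

*Proof.* For the nonempty members $A$, choose numbers $\rho_A$ that are close to $1$, strictly increasing under inclusion, and linearly independent over $\mathbb Q$. Put $z_A=\mathbf 1_A/\rho_A$, and let $Q$ be the convex hull of the points $\pm z_A$. By atomicity, $Q$ is a centrally symmetric $n$-dimensional polytope.

Write $x(A)=\sum_{a\in A}x_a$. Each facet of $Q$ lies in a hyperplane $\langle x,\cdot\rangle=1$, where $|x(A)|\le\rho_A$ for all nonempty $A\in\mathcal F$. It contains $\pm z_A$ exactly when $x(A)=\pm\rho_A$. If the corresponding vectors $\mathbf 1_A$ were linearly dependent, they would satisfy a rational linear relation, and then so would the $\rho_A$. Hence $Q$ is simplicial.

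If $x(A)=\rho_A$, then $x_a>0$ for all $a\in A$, because $x(A-a)<\rho_A$. Likewise, $x(B)=-\rho_B$ forces $x_b<0$ for all $b\in B$. This proves:

(a) If $z_A$ and $-z_B$ lie on a common facet, then $A\cap B=\emptyset$.

If the $\rho_A$ are close enough to $1$, we also have:

(b) If $z_A$ and $z_B$ lie on a common facet, then $A\cap B\ne\emptyset$.

Suppose that (b) fails for a sequence of choices in which all $\rho_A$ tend to $1$. The facet normals are bounded, since $|x_i|\le\rho_{\{i\}}$. Passing to a subsequence, we obtain disjoint members $A,B$ and a vector $x$, nonnegative on $A\cup B$, with
$$x(A)=x(B)=1\ge x(C)\qquad\text{for all }C\in\mathcal F.$$
Delete from $A$ and $B$ the elements on which $x$ vanishes, and apply (E). This gives a member $C$ with $x(C)>1$, a contradiction.

By (a) and (b), antipodal vertices of $Q$ are nonadjacent and have no common neighbour. So their closed stars are disjoint, and the antipodal quotient of $\partial Q$ is a simplicial complex. It triangulates $\mathbb{RP}^{n-1}$ with at most $|\mathcal F|-1$ vertices. ∎

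This completes the proof of Theorem 3.
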